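\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\fz}{{\mathfrak z}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\Dm}{\Delta_{\mathfrak m}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cA}{{\cal A}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\psiL}{\psi_{\rm L}}
\newcommand{\psiR}{\psi_{\rm R}}

\title{When Is Axial-Vector Duality a Mirror Symmetry?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the $N=2$ gauged Wess-Zumino-Witten models $G/H$, where $G$ is any
compact simple group and $G/H$ is any of its K\"ahler quotients. For every level
$k\geq1$ we determine whether the axial gauged model is the mirror of the vector
gauged model. For $k\geq3$ this happens if and only if the Weyl group of $G$
contains the reflection that reverses the center of $H$ and fixes its semisimple
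part. At $k=1,2$ there are further cases, and we find all of them. In every other
case the two models fail to be mirror already in their spectra of dimensions and
$U(1)$ charges. The consequences for chiral rings and for changes of variables
with negative determinant are discussed.
\end{abstract}

\section{Introduction}

Two string backgrounds of different geometry can define the same conformal field
theory \cite{GPR}. Gauged Wess-Zumino-Witten models give examples in which this
can be examined exactly, because an abelian factor of the gauge group admits both
a vector and an axial gauging \cite{Kiritsis}. With $N=(2,2)$ supersymmetry there
is another equivalence, mirror symmetry, which reverses the right moving $U(1)$
current \cite{GP}. It is natural to ask when the two coincide.

They do for $SU(2)/U(1)$. Giveon and Witten \cite{GW} traced this to a Weyl
rotation which reverses the complex structure. Muto \cite{Muto} derived it by a
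constant change of variables in the path integral, and applied the same method to
$SL(2,R)/U(1)$. The latter model was later related to $N=2$ Liouville theory by
mirror symmetry \cite{HK}.

For general Kazama-Suzuki models \cite{KS}, the closest result is due to
Henningson \cite{Henningson}. He relates the $\Z_m$ orbifold of the vector model
to the $\Z_{\tilde m}$ orbifold of the axial model for $m\tilde m=k+h$, where $h$
is the dual Coxeter number of $G$. He also remarks that the two models themselves,
although related by a change of variables for $SU(2)/U(1)$, are inequivalent for
generic $G/H$. No criterion is given there, and we have not found one in later
work. State spaces of asymmetric cosets were given in ref.~\cite{QS}, and the
automorphisms of Kazama-Suzuki models induced from $G$ were classified, for one
$U(1)$ factor, in ref.~\cite{IT}. The absence of a change of variables would not
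settle the question, since coset models have isomorphisms which are not visible
in the Lagrangian \cite{FS}.

In this paper we give the answer for every compact, simple and simply connected
$G$, every subgroup $H\neq G$ which is the centralizer of a torus, and every
$k\geq1$. In the axial model the whole center of $H$ is gauged axially. Let
$\theta$ be the reflection of the Cartan subalgebra which is $-1$ on the center
of Lie\,$H$ and $+1$ on its orthogonal complement. We show that {\em the axial
model is the mirror of the vector model if and only if one of the following
holds}:
\begin{enumerate}
\item[(A)] $\theta$ belongs to the Weyl group of $G$;
\item[(B)] $k=1$, and $\theta$ preserves the root system;
\item[(C)] $k=2$, $\theta$ preserves the root system, and $G=SU(2n+1)$ or $E_6$;
\item[(D)] $k=1$, $G=SU(n+1)$ and $G/H=\CP^n$, with $n$ odd.
\end{enumerate}
Here ``mirror'' refers to the state spaces as representations of the two $N=2$
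algebras. In case (A) we obtain more, namely an identity of path integrals, by
extending the method of refs.~\cite{GW,Muto}. The main new points are that the
list is complete, and that it contains cases (B)--(D) in which no element of $G$
realizes $\theta$.

We also return to the two issues raised by the Euclidean black hole in
ref.~\cite{Muto}: a change of variables with determinant $-1$, and an apparent
mismatch of chiral rings. Both have compact analogues, which the classification
decides.

\section{Axial gauging and mirror transformation for $G/H$}

In this section we fix the notation and collect the known facts that we use.
Let $\Delta$ be the root system of $G$, $\ft$ its real span and $W$ the Weyl
group. Long roots have length squared 2, so that
\begin{equation}
\sum_{\alpha>0}(\alpha,y)\,\alpha=h\,y,\qquad y\in\ft .
\label{sumrule}
\end{equation}
The root, weight, coroot and coweight lattices are $Q,P,Q^\vee,P^\vee$, and
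$Z=P^\vee/Q^\vee$ is the center of $G$. The Weyl vector is $\rho$. We put
$\kappa=k+h$ and $\widehat W=W\ltimes\kappa Q^\vee$.

The subgroup $H$ and an invariant complex structure on $G/H$ are specified by a
proper subset $I$ of the nodes of the Dynkin diagram. We call the nodes in $I$
black and the others white. The roots of $H$ form the subsystem $\Delta_I$, with
Weyl group $W_I$, and the remaining positive roots form a set $\Dm$ with $d$
elements. The root vectors of $\pm\Dm$ span the holomorphic and anti-holomorphic
parts $\tau_\pm$ of Lie$(G/H)$. We split $x=x_I+x_\fz$, where $x_I$ is in the span
of $\Delta_I$ and $x_\fz$ is in its orthogonal complement $\fz$. Then
\begin{equation}
\theta x=x_I-x_\fz,\qquad \phi:=-w_I\theta,
\end{equation}
where $w_I$ is the longest element of $W_I$. The map $\phi$ is an orthogonal
involution. It fixes $\fz$ and $\rho$, and permutes the simple roots of each
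component of $I$. This permutation is non-trivial precisely for components of
type $A_m$ $(m\geq2)$, $D_{\rm odd}$ and $E_6$, which we call complex. Since
$\phi\rho=\rho$, the reflection $\theta$ preserves $\Delta$ if and only if $\phi$
is a diagram automorphism of $G$.

We extend $\theta$ to Lie\,$H$ by the identity on the semisimple part, and put
$\epsilon=1$ for the vector model and $\epsilon=\theta$ for the axial model. With
$S(g)$ the Wess-Zumino-Witten action at level $k$, the action is
\cite{Witten,Henningson}
\begin{align}
S_\epsilon={}&S(g)+\frac{k}{2\pi}\int d^2z\,\Tr\Bigl(A_{\bar z}g^{-1}\partial_zg
-\epsilon(A_z)\partial_{\bar z}g\,g^{-1}-A_zA_{\bar z}
+A_{\bar z}g^{-1}\epsilon(A_z)g\Bigr)\nonumber\\
&+\frac{ik}{2\pi}\int d^2z\,\Tr\Bigl(\psiL\bigl(\partial_{\bar z}\psiL
+[A_{\bar z},\psiL]\bigr)+\psiR\bigl(\partial_z\psiR
+[\epsilon(A_z),\psiR]\bigr)\Bigr).
\label{action}
\end{align}
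The gauge transformation is $g\to e^{-\epsilon(X)}ge^{X}$, and the gauge group is
divided by the elements which act trivially. As in ref.~\cite{Muto}, both models
use the same splitting $\tau_+\oplus\tau_-$. The central charge is
$c=3d-12|\rho_\fz|^2/\kappa$.

We describe the states in the Ramond sector; the Neveu-Schwarz sector follows by
spectral flow. Let $L_\lambda$ be an integrable representation at level $k$, and
${\cal S}$ the Ramond Fock space of the fermions. Under the current algebra of $H$,
\begin{equation}
L_\lambda\otimes{\cal S}=\bigoplus_\nu M_{\lambda,\nu}\otimes U_\nu ,
\end{equation}
where $U_\nu$ has highest weight $\nu-\rho_I$ and $0<(\alpha,\nu)<\kappa$ for the
positive roots of $H$. We regard $\nu$ as defined modulo
$W_I\ltimes\kappa Q_I^\vee$. It is then any weight which is {\em $I$-regular},
that is, $(\alpha,\nu)\notin\kappa\Z$ for $\alpha\in\Delta_I$. If this holds for
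all $\alpha\in\Delta$, we call $\nu$ {\em regular}. The space $M_{\lambda,\nu}$
is a unitary representation of the $N=2$ algebra, and it vanishes unless
\begin{equation}
\nu\in\lambda+\rho+Q .
\label{selection}
\end{equation}

There are two kinds of isomorphism between these spaces. Spectral flow by
$x\in P^\vee$ gives the field identification \cite{LVW}
\begin{equation}
M_{x\cdot\lambda,\,\nu+\kappa x}\cong M_{\lambda,\nu},\qquad
\lambda+\rho+\kappa x\in\widehat W(x\cdot\lambda+\rho).
\label{ident}
\end{equation}
Here $\lambda\to x\cdot\lambda$ is the usual action of $Z$ on the affine Dynkin
labels. Next, let $\omega=-1$, or $\omega=\theta$ if $\theta$ preserves $\Delta$,
and let $\sigma$ be the diagram automorphism in $W\omega$. An automorphism of
Lie\,$G$ which induces $\omega$ preserves Lie\,$H$ and exchanges $\tau_+$ with
$\tau_-$. Hence
\begin{equation}
M_{\sigma\lambda,\,\omega\nu}\cong M_{\lambda,\nu}^{\rm m},
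\label{auto}
\end{equation}
where the superscript denotes the mirror transformation $J\to-J$,
$G_+\leftrightarrow G_-$.

The ground states, those with $L_0=c/24$, are given by the following theorem
(ref.~\cite{LVW}, and Theorem 16 of ref.~\cite{Landweber}). The space
$M_{\lambda,\nu}$ contains a ground state if and only if
$\nu\in\widehat W(\lambda+\rho)$, and then it contains exactly one. Thus ground
states are labeled by regular weights $\nu$. For $\nu=w(\lambda+\rho)$, each
fermion $\alpha\in\Dm$ has zero mode number $\pm\frac12$ according to the sign of
$(\alpha,\nu)$. Since $J_0$ is $2(\rho_\fz,\nu)/\kappa$ minus the fermion number,
the charge is
\begin{equation}
q(\nu)=\sum_{\alpha\in\Dm}\Bigl(\Bigl\{\frac{(\alpha,\nu)}{\kappa}\Bigr\}
-\frac12\Bigr),
\label{charge}
\end{equation}
where the braces denote the fractional part. This is invariant under
$W_I\ltimes\kappa P^\vee$, so it holds for all regular $\nu$. Note that
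$q(-\nu)=-q(\nu)$ and $q(\rho)=-c/6$.

Finally, we take the standard state space of the gauged model \cite{Hori,QS} as
its quantum definition:
\begin{equation}
\cH_\epsilon=\bigoplus_{(\lambda,\nu)/\Gamma_\epsilon}
M_{\lambda,\nu}\otimes\overline M_{\lambda,\epsilon\nu},\qquad
\Gamma_\epsilon=\{x\in P^\vee:\ x-\epsilon x\in Q^\vee\}.
\label{states}
\end{equation}
The lattice $\Gamma_\epsilon$ consists of the winding numbers of the gauge group,
and acts on the labels as in (\ref{ident}). Right moving charges are normalized
so that $q=\bar q$ on the ground states of the vector model.

If a label has a non-trivial stabilizer, its summand is replaced by the invariant
subspace \cite{Hori,FSS}. In the vector model the stabilizer acts by conjugate
phases on the left and right ground states, so every orbit of regular weights
gives one ground state \cite{FS}. In the axial model we allow the action to be
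multiplied by any character, that is, by a discrete theta angle. The negative
results below hold for every such choice.

We call the models mirror if $\cH_\theta$ becomes isomorphic to $\cH_1$ after the
mirror transformation of the right movers.

\section{The models with an inner reflection}

We now show that the models are mirror in case (A). Choose $s\in G$ which
represents $\theta\in W$. It multiplies the root vector of each black node by a
phase. These phases can be removed by multiplying $s$ by an element of the
maximal torus. Then
\begin{equation}
sXs^{-1}=\theta(X)\quad(X\in{\rm Lie}\,H),\qquad s\,\tau_\pm s^{-1}=\tau_\mp ,
\end{equation}
where the second relation holds because $\theta$ reverses the $\fz$ component of
every root.

In the axial model we substitute
\begin{equation}
g=sg',\qquad \psiR=s\psiR's^{-1}.
\label{change}
\end{equation}
We have $S(sg')=S(g')$, $g^{-1}\theta(A)g=g'^{-1}Ag'$ and
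$\Tr(\theta(A)\,\partial g\,g^{-1})=\Tr(A\,\partial g'g'^{-1})$. The fermion term
transforms in the same way, so
\begin{equation}
S_\theta(g,\psiL,\psiR,A)=S_1(g',\psiL,\psiR',A).
\end{equation}
The substitution turns the axial gauge action into the vector one, and is
therefore defined for every gauge bundle on every surface. It preserves the Haar
measure. It also conjugates one Dirac operator into the other by a constant
orthogonal map, so the fermion measures correspond mode by mode. The remaining
conventions of the axial model, its theta angles and the sign of $(-1)^F$ in the
Ramond sector, are taken to be those induced by (\ref{change}).

The $\tau_+$ component of $\psiR$ is the $\tau_-$ component of $\psiR'$. Hence the
two right moving supercurrents are exchanged, while the left moving ones are
unchanged. Thus the axial path integral is the mirror of the vector path integral
at every level.

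These models are easy to list. We have $\theta\in W$ if and only if $\phi=-w_0$,
where $w_0$ is the longest element of $W$. Since $\fz$ is spanned by the
fundamental weights of the white nodes, this means that $-w_0$ fixes every white
node and acts on $I$ as $-w_I$. Inspection of the diagrams gives:
\begin{itemize}
\item $G=A_1,B_n,C_n,D_{\rm even},G_2,F_4,E_7,E_8$, and $I$ has no complex
component;
\item $G=D_n$ with $n\geq5$ odd, the two spinor nodes lie in a component $D_p$ of
$I$ with $p\geq3$ odd, and all other components are $A_1$;
\item $G=E_6$ and $I=A_5$.
\end{itemize}
There is no solution for $SU(N)$ with $N\geq3$.

\section{A condition on the ground states}

From now on we use only a weak consequence of mirror symmetry, namely that
$\cH_\theta$ and the mirror of $\cH_1$ have the same spectrum of
$(L_0,J_0,\bar L_0,\bar J_0)$, with multiplicities. We show that this implies the
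following. For every regular $\nu$ there is $\nu'\in\nu+\kappa P^\vee$ such that
\begin{equation}
\theta\nu'\in\widehat W\nu',\qquad q(\theta\nu')=-q(\nu').
\label{condition}
\end{equation}

We first show that $q(\nu)=-c/6$ only for $\nu\in W_I\rho+\kappa P^\vee$. After a
translation by $\kappa Q^\vee$ we may write $\nu=w(\lambda+\rho)$. For $\alpha>0$
put
\begin{equation}
n_\alpha=1\ \ {\rm if}\ (\alpha,w\rho)<0,\qquad n_\alpha=0\ \ {\rm otherwise},
\label{inversions}
\end{equation}
and let $f(t)=\sum_{\alpha\in\Dm}((\alpha,t)+n_\alpha)$. Let $\cA$ be the open
fundamental alcove. On $w\cA$ we have $\{(\alpha,t)\}=(\alpha,t)+n_\alpha$, so
\begin{equation}
q(\nu)+\frac d2=f\Bigl(\frac\nu\kappa\Bigr)
=\frac h\kappa f\Bigl(\frac{w\rho}{h}\Bigr)+\frac k\kappa f(x),\qquad
x=\frac{w\lambda}{k}.
\end{equation}
Now $f(w\rho/h)-d/2$ is the charge of a ground state at level zero, where the
coset is built from the fermions alone. The unitarity bound $q\geq-c/6$ of that
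model gives $f(w\rho/h)\geq2|\rho_\fz|^2/h$. Each term of $f(x)$ is non-negative,
since $x$ lies in the closure of $w\cA$. Hence $q(\nu)=-c/6$ requires
$(\alpha,x)=-n_\alpha$ for all $\alpha\in\Dm$.

These roots generate $Q$, because the Dynkin diagram is connected. So
$x\in P^\vee$, and $w\cA-x$ is an alcove $w'\cA$ with a vertex at the origin. All
roots of $\Dm$ are positive on it, so $w'\in W_I$. The weight
$\nu-\kappa x=w\rho-hx$ lies in $hw'\cA$, whose only weight is $w'\rho$. This
proves the claim.

It follows by the asymptotic argument of Kac and Wakimoto \cite{KW} that
$M_{\lambda,\nu}\neq0$ for every $I$-regular $\nu$ satisfying (\ref{selection}).
Indeed, the corresponding Neveu-Schwarz branching functions, labeled by $\lambda$
and $\mu=\nu-\rho$, obey
\begin{equation}
b_{\lambda\mu}(-1/\tau)=\sum_{\lambda',\mu'}S^G_{\lambda\lambda'}
\overline{S^H_{\mu\mu'}}\,b_{\lambda'\mu'}(\tau).
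\end{equation}
Here $\mu'$ is taken modulo $\kappa(Q^\vee\cap\fz)$, so the sum is finite. As
$\tau\to i\infty$ it is dominated by the states of dimension zero. By the claim
just proved, these occur only in the sectors $(x\cdot0,\kappa x)$ with
$x\in P^\vee$. Each has coefficient
$e^{-2\pi i(\lambda-\mu,x)}S^G_{\lambda0}S^H_{\mu0}$, which is positive because
$\lambda-\mu\in Q$. Hence $b_{\lambda\mu}\neq0$.

We next compare the states with $\bar L_0=c/24$ and $\bar J_0=c/6$. In the mirror
of the vector model they form one copy of $M_{0,\rho}$. In the axial model, note
that $\theta\rho=-w_I\rho$. The right moving label must therefore be
$(x\cdot0,\theta\rho+\kappa x)$ with $x\in P^\vee$. The left moving label
$(x\cdot0,\rho+\kappa\theta x)$ satisfies (\ref{selection}) if and only if $x$
belongs to
\begin{equation}
\Gamma'=\{x\in P^\vee:\ \kappa(x-\theta x)\in Q\}\supset\Gamma_\theta .
\end{equation}
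These labels have no stabilizer, since $Z$ acts freely on the orbit of
$\lambda=0$ and an element of $Q^\vee$ with no $\fz$ component lies in
$Q_I^\vee$. So the states in question form the space
\begin{equation}
\bigoplus_{x\in\Gamma'/\Gamma_\theta}M_{x\cdot0,\ \rho+\kappa\theta x}.
\end{equation}
The term $x=0$ is $M_{0,\rho}$, and no term vanishes. Equality of the spectra
therefore forces $\Gamma'=\Gamma_\theta$.

Finally we count ground states. Let $Y$ be the set of regular $\nu$ with
$\theta\nu\in\widehat W\nu$. The axial model has at most one ground state for
each orbit of $W_I\ltimes\kappa\Gamma_\theta$ on $Y$, and no others. The vector
model has exactly one for each orbit of $W_I\ltimes\kappa P^\vee$ on the regular
weights.

The natural map from the first set of orbits to the second is injective. To see
this, let $\nu$ and $u\nu+\kappa x$ both lie in $Y$, with $u\in W_I$ and
$x\in P^\vee$. Since $1-\theta$ maps $Y$ into $Q$ and $(1-\theta)u=1-\theta$, we
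get $x\in\Gamma'=\Gamma_\theta$. If the numbers of ground states agree, the map
must be onto, and every orbit in $Y$ must carry a ground state. That state has
charges $(q(\nu),q(\theta\nu))$, and their sum vanishes in the mirror of the
vector model. Thus we obtain (\ref{condition}).

Note that the axial model always has a ground state with charges $(-c/6,c/6)$. It
is therefore never isomorphic to the vector model without the mirror
transformation. So our result also covers the opposite sign convention for the
axial $\bar J$, in which the relation is called an equivalence.

\section{The models with an outer reflection}

Next we suppose that $\theta$ preserves $\Delta$ but is not in $W$. Then
$\theta\in W\sigma$ for a diagram automorphism $\sigma$ of order two, and $G$ is
simply laced. Explicitly, either $G$ is $A_n$ $(n\geq2)$, $D_{\rm odd}$ or $E_6$
and $I$ has no complex component, or $G=D_{\rm even}$ and $I$ consists of a
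component $D_{\rm odd}$ at the fork together with components $A_1$. We show that
these models are mirror precisely in cases (B) and (C).

If $\nu'\in\widehat W(\lambda+\rho)$, then
$\theta\nu'\in\widehat W(\sigma\lambda+\rho)$. So (\ref{condition}) requires that
{\em every $Z$-orbit of level $k$ weights contain a weight fixed by $\sigma$}. At
$k=1$ this holds, since the only orbit is that of $\lambda=0$. For $k\geq2$ we
examine each type, writing $\Lambda_a$ for the affine fundamental weights.

For $SU(N)$ with $N\geq3$, the center shifts $a\in\Z_N$ and $\sigma$ sends $a$ to
$-a$. Consider the orbit of weights $(k-1)\Lambda_a+\Lambda_{a+1}$. For $k\geq3$
a fixed weight would need $2a\equiv2(a+1)\equiv0$, which is impossible. For $k=2$
it needs $2a+1\equiv0$, so $N$ is odd. Conversely, for odd $N$ every weight
$\Lambda_a+\Lambda_b$ can be shifted to one with $a+b\equiv0$, and this is fixed.

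For $D_n$ we may take $\sigma$ to exchange the nodes $n-1$ and $n$. The center
preserves the partition of the end nodes into $\{0,1\}$ and $\{n-1,n\}$. Every
weight in the orbit of $(k-1)\Lambda_0+\Lambda_n$ therefore has exactly one
non-zero label in each pair, and none is fixed.

For $E_6$ the center rotates the three legs of the affine diagram, and $\sigma$
exchanges two of them. For $k\geq3$, a weight with labels $k-1,1,0$ at the three
ends has no fixed weight in its orbit. For $k=2$ every weight has two legs with
identical labels, so it can be rotated to a fixed one.

This leaves cases (B) and (C). We now check that they are mirror. In all of them
$k$ is prime to $|Z|$. Since $x\cdot\lambda\equiv\lambda+kx$ modulo $Q$, the group
$Z$ acts freely, and each orbit has exactly one weight in each class of $P/Q$.
Each orbit is stable under $\sigma$, because it contains a fixed weight. Hence
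$\sigma\lambda\equiv\lambda$ modulo $Q$ implies $\sigma\lambda=\lambda$.

By (\ref{auto}), the mirror of $\cH_\theta$ is
\begin{equation}
\bigoplus_{(\lambda,\nu)/\Gamma_\theta}
M_{\lambda,\nu}\otimes\overline M_{\sigma\lambda,\nu}.
\label{twisted}
\end{equation}
The selection rule restricts the sum to $\sigma\lambda\equiv\lambda$, hence to
$\sigma\lambda=\lambda$. An element $x\in P^\vee$ takes one fixed weight to
another if and only if $\sigma x\equiv x$ modulo $Q$, that is,
$x\in\Gamma_\theta$. So the $\Gamma_\theta$-orbits of labels with
$\sigma\lambda=\lambda$ are in one-to-one correspondence with the $P^\vee$-orbits
of all labels. Therefore (\ref{twisted}) is isomorphic to $\cH_1$.

\section{The remaining models}

We finally suppose that $\theta$ does not preserve $\Delta$, and show that the
models are mirror precisely in case (D). Here the translation by $\kappa P^\vee$
in (\ref{condition}) is essential, since a reflection which is not a symmetry of
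the roots may still act as one modulo $\kappa$.

As $\phi$ is not a diagram automorphism, there is a white node $j$ with
\begin{equation}
\gamma:=\phi\alpha_j\neq\alpha_j .
\end{equation}
We apply (\ref{condition}) to the single weight $\nu=\rho-\alpha_j\in W\rho$. Put
$\nu'=\nu+\kappa x$. Then $\phi\nu'=-w_I\theta\nu'$ lies in
$W\rho+\kappa P^\vee$ and has charge $q(\nu)$. Hence there is $w\in W$ with
\begin{equation}
w\rho=\rho-\gamma+\kappa y,\qquad y\in P^\vee+\phi P^\vee,\qquad
q(w\rho)=q(\rho-\alpha_j).
\label{wrho}
\end{equation}
In particular,
\begin{equation}
(\beta,y)\in\Z\quad{\rm for}\ \beta\in Q\cap\phi Q .
\label{integral}
\end{equation}
This applies to all $\beta\in\Delta_I$ and all $\beta\in Q\cap\fz$.

With $n_\alpha$ as in (\ref{inversions}), define for $\alpha>0$
\begin{equation}
x_\alpha=(\alpha,y)+n_\alpha
=\Bigl\{\frac{(\alpha,w\rho)}{\kappa}\Bigr\}-\frac{(\alpha,\rho-\gamma)}{\kappa}.
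\label{xalpha}
\end{equation}
For $\alpha\in\Delta_I$ this is an integer. Both terms in the last expression lie
strictly between 0 and 1, because $(\alpha,\rho-\gamma)=(\phi\alpha,\nu)$. So
$x_\alpha=0$ on $\Delta_I$. The other $x_\alpha$ satisfy
\begin{align}
\sum_{\alpha\in\Dm}x_\alpha&=1,\label{one}\\
\sum_{\alpha\in\Dm}x_\alpha\,\alpha&=\gamma-ky,\label{two}\\
\sum_{\alpha\in\Dm}x_\alpha^2+k|y|^2&=1.\label{three}
\end{align}
Equation (\ref{one}) is the equality of charges in (\ref{wrho}). Indeed, $\alpha_j$
is the only positive root which is negative on $\nu$, and
$(\rho_\fz,\gamma)=(\rho_\fz,\alpha_j)$. Equation (\ref{two}) follows from
(\ref{sumrule}) and $\sum n_\alpha\alpha=\rho-w\rho=\gamma-\kappa y$. For
(\ref{three}), the same two relations give
\begin{equation}
\sum_{\alpha>0}(x_\alpha^2-x_\alpha)=h|y|^2+2(\gamma-\kappa y,y)-2(\rho,y).
\end{equation}
Since $|w\rho|=|\rho-\gamma|$, we have $2(\rho-\gamma,y)=-\kappa|y|^2$, and the
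right hand side equals $-k|y|^2$.

If $y=0$, then (\ref{one}) says that $w$ is a simple reflection, and $\gamma$ is a
simple root. Since $\gamma_\fz=(\alpha_j)_\fz$, that root is $\alpha_j$, contrary
to our choice. So $y\neq0$, and $\sum x_\alpha^2<1$.

We divide $\Dm$ into classes of roots with the same $\fz$ component. A class $\xi$
has $d_\xi$ elements and spans a representation of $H$. The sum of its roots is
$W_I$-invariant, so it lies in $Q\cap\fz$. By (\ref{integral}),
$m_\xi=\sum_{\alpha\in\xi}x_\alpha$ is an integer, and the $x_\alpha$ of one class
differ by integers. Since $|x_\alpha|<1$, they take either one value or two values
differing by 1. In the second case we call the class {\em mixed}. If the larger
value is taken $p$ times,
\begin{equation}
\sum_{\alpha\in\xi}x_\alpha^2=\frac{m_\xi^2+p(d_\xi-p)}{d_\xi}\geq\frac12 .
\label{mixed}
\end{equation}
So there is at most one mixed class. A class which is not mixed contributes to
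the left hand side of (\ref{two}) a vector in $\fz$.

We first exclude the possibility $y_I=0$. Since $\phi\gamma\neq\gamma$, we have
$\gamma_I\neq0$, and (\ref{two}) shows that there is a mixed class $\xi$. Now
$(\alpha,y)$ is constant on each class, so the $p$ roots with the larger value are
those with $n_\alpha=1$. As (\ref{mixed}) is less than 1, we must have $m_\xi=0$
and $p=1$ or $d_\xi-1$. Therefore $(\alpha,y)=-p/d_\xi$ on $\xi$, and
\begin{equation}
\sum_{\alpha\notin\xi}x_\alpha^2+k|y|^2=\frac1{d_\xi}.
\label{rest}
\end{equation}
If $d_\xi=2$, then $\gamma_I$ is a weight of a doublet of an $SU(2)$ factor of
$H$. Such a weight is fixed by $\phi$, which is not allowed. Hence $d_\xi\geq3$.

Suppose that $n_\alpha=1$ on another class $\eta$, and let $a$ be the common value
of $x_\alpha$ there. Then $(1-a)^2=(\alpha,y)^2\leq2|y|^2$, so the left hand side
of (\ref{rest}) is at least $d_\eta a^2+(1-a)^2/2$. For $d_\eta\geq2$ this is at
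least $2/5$. For $d_\eta=1$ the integer $a$ vanishes, and it equals $1/2$. Both
values exceed $1/3$. Thus $n_\alpha=0$ outside $\xi$.

Taking the inner product of (\ref{two}) with $y$ and using (\ref{three}), we now
find
\begin{equation}
(\gamma,y)=1-\sum_\alpha n_\alpha x_\alpha
=1-p\Bigl(1-\frac p{d_\xi}\Bigr)=\frac1{d_\xi}.
\end{equation}
This is the value of $(\alpha,y)$ on the class of $\alpha_j$. It is positive, so
that class is not $\xi$, and $x_\alpha=1/d_\xi$ on it. The sum of these $x_\alpha$
is a positive integer, so the sum of their squares is at least $1/d_\xi$. Then
(\ref{rest}) gives $y=0$, a contradiction.

Hence $y_I\neq0$. By (\ref{integral}) it is a coweight of $\Delta_I$, and
$k|y_I|^2<1$. We use the shortest non-zero coweights of the irreducible root
systems. The only ones of length squared less than 1 are the weights of the
vector representation of a component $A_m$ made of long roots, and their
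negatives. They have length squared $m/(m+1)\geq1/2$. So $k=1$, the vector $y_I$
is such a weight for a single component $A_m$, and
\begin{equation}
\sum_{\alpha\in\Dm}x_\alpha^2+|y_\fz|^2=\frac1{m+1}.
\label{rest2}
\end{equation}
A mixed class would have to saturate both (\ref{mixed}) and (\ref{rest2}). It
would then have $m_\xi=0$, with all other $x_\alpha$ zero, contradicting
(\ref{one}). So there is no mixed class, and (\ref{two}) gives $\gamma_I=y_I$.

Thus the only black neighbor of $j$ is an end node of this $A_m$. The class of
$\alpha_j$ is the representation generated from $\alpha_j$, and has $m+1$
elements. Since $\gamma\neq\alpha_j$, we have $m\geq2$. In particular
$G\neq G_2$, and
\begin{equation}
(\alpha_j,\gamma)=|\alpha_j|^2-\frac{m}{m+1}+\frac1{m+1}>0 .
\end{equation}
The number $\kappa\{(\alpha_j,w\rho)/\kappa\}$ is a positive integer multiple of
$|\alpha_j|^2/2=(\alpha_j,\rho)$. So (\ref{xalpha}) gives
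$\kappa x_{\alpha_j}\geq(\alpha_j,\gamma)>0$. As $(m+1)x_{\alpha_j}$ is an
integer, the class of $\alpha_j$ saturates (\ref{rest2}). We conclude that
\begin{equation}
y=\gamma_I,\qquad x_{\alpha_j}=\frac1{m+1},\qquad
x_\alpha=0\ \ \mbox{outside the class of }\alpha_j .
\end{equation}

Consider the homomorphism $\alpha\to(\alpha,y)$ from $Q$ to ${\mathbb R}/\Z$. It
equals $1/(m+1)$ on $\alpha_j$, and it vanishes on every positive root outside the
class of $\alpha_j$. If there were a second white node, the sum of the simple
roots on the path from $j$ to it would be a root outside that class with value
$1/(m+1)$. So $j$ is the only white node, and $G$ is $A_{m+1}$ or $B_{m+1}$. The
latter has a root containing $\alpha_j$ twice, with value $2/(m+1)\notin\Z$.
Hence $G=SU(n+1)$ and $G/H=\CP^n$, with $n=m+1$.

Write vectors of $\ft$ as $(a_1,\dots,a_n;b)$ modulo a common shift, with $W_I$
permuting the $a_i$. If $n$ is even, the vector
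$\beta=(1,\dots,1,0,\dots,0;-n/2)$ with $n/2$ entries equal to 1 lies in $Q$ and
is fixed by $\phi$. But $(\beta,y)=\pm\frac12$, which contradicts
(\ref{integral}). So $n$ is odd, and we are in case (D).

It remains to check that these models are mirror. Now $k=1$ and $\kappa=n+2$. The
weight $\lambda$ is determined by $\nu$ through (\ref{selection}), so we write
$M_\nu$. It depends only on the orbit of $\nu$ under $W_I\ltimes\kappa P$, and no
label has a stabilizer. Let $\bar a$ be the mean of the $a_i$. Then
$\theta\nu=(a;2\bar a-b)$, and
\begin{equation}
\Gamma_\theta=\{(a;b)\in P:\ 2(b-\bar a)\in(n+1)\Z\}\supset n(n+1)P .
\end{equation}
The labels of the axial model are the $I$-regular $\nu\in\Gamma_\theta$. For odd
$n$, $\kappa$ is prime to $n(n+1)$, so multiplication by $\kappa$ is a bijection
of $P/\Gamma_\theta$. Hence each orbit of $W_I\ltimes\kappa P$ on the $I$-regular
weights occurs exactly once in $\cH_\theta$.

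Take such a $\nu\in\Gamma_\theta$, with integer coordinates. Both $2\bar a$ and
$n\bar a$ are integers, so we can shift to $\bar a=0$. Then $-\theta\nu=(-a;b)$.
The $a_i$ are $\kappa-2$ distinct residues modulo $\kappa$ with sum zero. Since
$\kappa$ is odd, the sum of all residues is also zero, and the two missing
residues are negatives of each other. So the set of the $a_i$ is invariant under
$a\to-a$ modulo $\kappa$, which means $-\theta\nu\in W_I\nu+\kappa P$. By
(\ref{auto}) with $\omega=-1$,
\begin{equation}
M_{\theta\nu}^{\rm m}\cong M_{-\theta\nu}\cong M_\nu .
\end{equation}
Therefore the mirror of $\cH_\theta$ is $\cH_1$. Together with sections 3 and 5,
this completes the classification stated in the introduction.

\section{Discussion}

We have determined all Kazama-Suzuki models with $G$ compact and simple and
${\rm rank}\,H={\rm rank}\,G$ for which axial-vector duality is mirror symmetry.
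For the hermitian symmetric spaces, the list consists of the odd dimensional
quadrics at all levels, the even dimensional quadrics and $\CP^{\rm odd}$ at
$k=1$, and $\CP^2$ at $k=1,2$. The $SU(2)/U(1)$ model of ref.~\cite{Muto} is the
quadric of dimension one.

The failure can often be seen in the chiral ring. For $SU(3)/U(2)$ the reflection
is outer and $\Gamma_\theta=Q$. The vector model has three ground states for each
$Z$-orbit of weights when the orbits are free, and $(k+1)(k+2)/2$ in all for every
$k$. The axial model has three for each self-conjugate weight, or
$3(\lfloor k/2\rfloor+1)$ in all. The two numbers agree at $k=1,2$ and differ for
every $k\geq3$.

This bears on the Euclidean black hole. In ref.~\cite{Muto} the matrix $s$ for
that model has determinant $-1$, so that $sg$ leaves $SL(2,R)$. The same thing
happens for $SO(2n)/(SO(2n-2)\times SO(2))$ with $s={\rm diag}(1,\dots,1,-1)$. The
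substitution (\ref{change}) still turns the axial action into the vector action,
now for a field on the other component of $O(2n)$. Nevertheless, section 5 shows
that the models are not mirror for any $k\geq2$. The vector action on the other
component defines the twisted theory (\ref{twisted}), which in general differs
from the original one. So a change of variables with an outer $s$ does not by
itself prove mirror symmetry. In the compact case, a mismatch of chiral rings such
as the one met in ref.~\cite{Muto} can be a real difference between the models.

Our arguments use integrable representations, and they do not decide the
non-compact case. Also, in cases (B)--(D) with $\theta\notin W$ we have identified
the state spaces but have not compared operator product coefficients. It would be
interesting to find a path integral derivation for these low level cases.

\begin{thebibliography}{99}
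\bibitem{GPR} A.~Giveon, M.~Porrati and E.~Rabinovici,
{\sl Phys.~Rep.} {\bf 244} (1994) 77.
\bibitem{Kiritsis} E.~Kiritsis, {\sl Mod.~Phys.~Lett.} {\bf A6} (1991) 2871;
{\sl Nucl.~Phys.} {\bf B405} (1993) 109.
\bibitem{GP} B.~R.~Greene and M.~R.~Plesser, {\sl Nucl.~Phys.} {\bf B338} (1990) 15.
\bibitem{GW} A.~Giveon and E.~Witten, ``Mirror symmetry as a gauge symmetry,''
hep-th/9404184.
\bibitem{Muto} T.~Muto, ``Axial-vector duality as a mirror symmetry,''
hep-th/9409072.
\bibitem{HK} K.~Hori and A.~Kapustin, {\sl JHEP} {\bf 08} (2001) 045.
\bibitem{KS} Y.~Kazama and H.~Suzuki, {\sl Nucl.~Phys.} {\bf B321} (1989) 232.
\bibitem{Henningson} M.~Henningson, ``Mirror symmetry for the Kazama-Suzuki
models,'' hep-th/9402122.
\bibitem{QS} T.~Quella and V.~Schomerus, ``Asymmetric cosets,'' hep-th/0212119.
\bibitem{IT} H.~Ishikawa and T.~Tani, ``Twisted boundary states in Kazama-Suzuki
models,'' hep-th/0306227.
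\bibitem{FS} J.~Fuchs and C.~Schweigert, ``Level-rank duality of WZW theories and
isomorphisms of $N=2$ coset models,'' hep-th/9307107.
\bibitem{Witten} E.~Witten, {\sl Nucl.~Phys.} {\bf B371} (1992) 191.
\bibitem{LVW} W.~Lerche, C.~Vafa and N.~P.~Warner,
{\sl Nucl.~Phys.} {\bf B324} (1989) 427.
\bibitem{Landweber} G.~D.~Landweber, ``Multiplets of representations and Kostant's
Dirac operator for equal rank loop groups,'' math/0005057.
\bibitem{Hori} K.~Hori, ``Global aspects of gauged Wess-Zumino-Witten models,''
hep-th/9411134.
\bibitem{FSS} J.~Fuchs, B.~Schellekens and C.~Schweigert, ``The resolution of field
identification fixed points in diagonal coset theories,'' hep-th/9509105.
\bibitem{KW} V.~G.~Kac and M.~Wakimoto, {\sl Adv.~Math.} {\bf 70} (1988) 156.
\end{thebibliography}

\end{document}
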